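\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}

\numberwithin{equation}{section}

\begin{document}

\title[Range and Rigidity of the Infimal Energy]{Range and Rigidity of the Infimal Energy for Mappings of Real Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Energy-minimizing maps, infima of energy functionals in homotopy classes, quantitative stability}
\subjclass[2020]{Primary 53C43 Secondary 53C23, 58E20}

\begin{abstract}
Hoisington bounded the infimum of the energy in a homotopy class of mappings of real projective space, above and below, by multiples of an infimal area. We strengthen the lower bound by a remainder term of optimal order, with a constant independent of the target. For closed targets, this characterizes the classes whose infimum equals the lower bound, without assuming that a minimizer exists. We also show that the upper bound is attained, as is every value between the two bounds, and we find all relations among the infima in the classes induced on projective subspaces.
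\end{abstract}
\maketitle

\section{Introduction}
\label{introduction}

Croke proved in \cite{Cr} that the identity map of real projective space minimizes energy in its homotopy class. This separates $\R P^{n}$ from its double cover: for $n \geq 3$, every map of $S^{n}$ can be deformed to maps of arbitrarily small energy \cite{ES,Wh}. For complex projective space, Hoisington showed in \cite{H1} that the infimum of the energy in a homotopy class is a fixed multiple of an infimal area. For real projective space he obtained a two-sided estimate in \cite{H2}, which is the strongest result on this problem that we know of. In this paper we sharpen its lower bound and its equality case, and we determine what happens between the two bounds. \\

Let $g_{0}$ be the metric of curvature $1$ on $\R P^{n}$, let $\sigma(k)$ be the volume of the unit $k$-sphere, and put $C_{k} = \frac{k\sigma(k)}{8\pi}$. A homotopy class $\Psi$ of maps from $(\R P^{n},g_{0})$ to a Riemannian manifold $(M,g)$ restricts to a class $\Psi_{k}$ of maps of $\R P^{k}$ for $1 \leq k \leq n$. With $E_{2}$ denoting the energy, we set
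\begin{equation}
A_{k} = \frac{1}{C_{k}} \inf_{f \in \Psi_{k}} E_{2}(f).
\end{equation}
Then $A_{1} = \frac{2}{\pi}(L^{\star})^{2}$, where $L^{\star}$ is the infimal length of the loops in $\Psi_{1}$. The number $A_{2}$ is the infimal area $A^{\star}$ in the class $\psi = \Psi_{2}$, by \cite[Lemmas 2.4 and 2.5]{H2}.

\begin{theorem}{\em (Hoisington \cite[Theorem 1.1, Lemma 2.2, Proposition 3.1]{H2})}
\label{known}
For $n \geq 2$,
\begin{equation}
\label{two_sided}
C_{n}A^{\star} \leq \inf_{F \in \Psi} E_{2}(F) \leq 2\left(\frac{n-1}{n}\right) C_{n}A^{\star}.
\end{equation}
More precisely,
\begin{equation}
\label{chains}
A_{1} \leq A_{2} \leq \cdots \leq A_{n} \qquad \text{and} \qquad \tfrac{2}{1}A_{2} \geq \tfrac{3}{2}A_{3} \geq \cdots \geq \tfrac{n}{n-1}A_{n}.
\end{equation}
For $n \geq 3$, a map in $\Psi$ of energy $C_{n}A^{\star}$ is a totally geodesic homothety.
\end{theorem}

Our first result adds a remainder to each of the lower bounds $E_{2}(F) \geq C_{n}A_{k}$. We regard $F^{*}g$ as a nonnegative symmetric endomorphism of the tangent bundle, so that $\sqrt{F^{*}g}$ is defined.

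\begin{theorem}
\label{remainder}
For each $n \geq 2$ there is a constant $c_{n} > 0$ with the following property. Let $\Psi$ be a homotopy class of maps from $(\R P^{n},g_{0})$ to any Riemannian manifold $(M,g)$, let $1 \leq k < n$, and let $\lambda_{k} = \sqrt{A_{k}/2\pi}$. Then every Lipschitz map $F \in \Psi$ satisfies
\begin{equation}
\label{remainder_eqn}
E_{2}(F) \geq C_{n}A_{k} + c_{n}\int_{\R P^{n}} \left| \sqrt{F^{*}g} - \lambda_{k}I \right|^{2} dVol_{g_{0}}.
\end{equation}
\end{theorem}

The case $k=2$ strengthens the lower bound in (\ref{two_sided}), and the case $k=1$ strengthens Croke's inequality \cite[Theorem 1]{Cr}. When $n=2$ and $F$ is a conformal diffeomorphism, we recover, up to the constant, the remainder found by Katz and Nowik \cite{KN} in Pu's systolic inequality \cite{Pu}. The form of the remainder is modeled on the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}, and its order is optimal. Indeed, if $F_{t}$ is the flow of a non-Killing vector field on $(\R P^{n},g_{0})$, then $E_{2}(F_{t}) - C_{n}A_{k} = O(t^{2})$, while the integral in (\ref{remainder_eqn}) is comparable to $t^{2}$. \\

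The equality statement in Theorem \ref{known} applies only when the infimum is attained. Theorem \ref{remainder} prevents concentration of energy, and this allows us to remove that assumption. Write $\widehat{\Psi}$ for the set of maps of $\R P^{n}$ whose restriction to $\R P^{2}$ lies in $\psi$.

\begin{theorem}
\label{rigidity}
Let $M$ be closed, $1 \leq k < n$ and $A_{k} > 0$. Then $\inf_{F \in \Psi}E_{2}(F) = C_{n}A_{k}$ if and only if $\widehat{\Psi}$ contains a totally geodesic immersion $F_{\infty}$ with $F_{\infty}^{*}g = \lambda_{k}^{2}g_{0}$. In that case, every energy-minimizing sequence in $\Psi$ has a subsequence converging strongly in $W^{1,2}$ to such a map.
\end{theorem}

For example, if $n \geq 3$ and $\Psi$ is the class of the identity map to $(\R P^{n},g)$, the first inequality in (\ref{two_sided}) is strict unless $g$ has constant curvature. One might hope that the gap in (\ref{two_sided}) could be closed from the other side, by a better construction of maps. The next result rules this out, even for a fixed target manifold and a fixed class. We call a class \emph{essential} if it contains no constant map.

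\begin{theorem}
\label{range}
Let $n \geq 3$, let $M$ be a closed manifold, and let $\Psi$ be a class for which $\psi$ is essential.
\begin{enumerate}
\item[(a)] If $\psi$ contains an embedding, as it does when $\dim M \geq 5$, then the upper bound in (\ref{two_sided}) is an equality for some metric on $M$.
\item[(b)] If $\Psi$ contains an embedding, then as $g$ varies over the metrics on $M$, the ratio of $\inf_{F \in \Psi}E_{2}(F)$ to $C_{n}A^{\star}$ takes exactly the values in $\left[1, 2(\frac{n-1}{n})\right]$. This applies in particular to the identity class of $M = \R P^{n}$.
\end{enumerate}
\end{theorem}

Thus, unlike in the complex case, the infimum is not a function of $A^{\star}$. It is not a function of $A_{1}, \dots, A_{n-1}$ together either. In fact, (\ref{chains}) is a complete list of the relations among these numbers:

\begin{theorem}
\label{sequences}
Let $n \geq 2$, let $M$ be a closed manifold of dimension at least $2n+1$, and let $\Psi$ be a class for which $\psi$ is essential. A sequence $(b_{1}, \dots, b_{n})$ of nonnegative numbers equals $(A_{1}, \dots, A_{n})$ for some metric on $M$ if and only if it satisfies the inequalities (\ref{chains}), $b_{2} > 0$, and $b_{1}$ is positive exactly when $\Psi_{1}$ is essential.
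\end{theorem}

\subsection*{Outline and Notation:} Section \ref{prelims} contains the results we quote and three elementary lemmas. Theorems \ref{remainder} and \ref{rigidity} are proved in Section \ref{lower}, and Theorems \ref{range} and \ref{sequences} in Section \ref{realization}. Targets are connected, and areas are counted with multiplicity. We write $a \lesssim b$ if $a \leq Kb$ for a constant $K$ depending only on the dimension of the domain. For a tensor field $B$ we use the pointwise notation $[B] = (|B|^{2} + |\nabla B|^{2})^{1/2}$. Finally, $t_{k} = \frac{k-1}{k}$.

\section{Preliminary Results}
\label{prelims}

We use the normalization $E_{2}(F) = \frac{1}{2}\int |dF|^{2}$. A Lipschitz map is a uniform and $W^{1,2}$ limit of smooth maps with uniformly bounded differentials, so infima of energy and area may be taken over either kind of map. For a smooth map $F$, we denote the second fundamental form $\nabla dF$ by $\alpha_{F}$. \\

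Let $Gr(k)$ be the space of totally geodesic copies of $\R P^{k}$ in $\R P^{n}$, with its invariant \emph{probability} measure $d\Q$. For $k<n$ the linear isometric embeddings $\R P^{k} \to \R P^{n}$ form a connected family, so $F|_{\Q} \in \Psi_{k}$ for all $F \in \Psi$ and $\Q \in Gr(k)$. By uniqueness of invariant measures, the average of a function of tangent $k$-planes can be computed either over the planes at each point and then over $\R P^{n}$, or over each $\Q$ and then over $Gr(k)$. We refer to this as the double fibration. It gives the following formula, due to Croke \cite{Cr} for $k=1$ and to Hoisington \cite[Lemma 2.2]{H2} in general:
\begin{equation}
\label{averaging}
\frac{E_{2}(F)}{C_{n}} = \int_{Gr(k)} \frac{E_{2}(F|_{\Q})}{C_{k}} \, d\Q.
\end{equation}
We also need a consequence of White's work.

\begin{theorem}{\em (White \cite[Theorem 1]{Wh}, see \cite[Theorem 1.3]{H2})}
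\label{white}
The infimum of the energy over $\widehat{\Psi}$ is equal to its infimum over $\Psi$.
\end{theorem}

Our first lemma compares energy with the areas of planes when the differential has small rank. It is related to the method of Coron and Gulliver \cite{CG}, who average over projections of the target.

\begin{lemma}
\label{rank}
Let $k,m \geq 2$, let $W \subseteq \R P^{k}$ be a Borel set, and let $G$ be a smooth map from a neighborhood of $W$ to a Riemannian $m$-manifold. Then
\[
\frac{1}{2}\int_{W}|dG|^{2} \geq C_{k}\max\left(1,\frac{t_{k}}{t_{m}}\right)\int_{Gr(2)} \Area(G|_{\Q \cap W}) \, d\Q.
\]
\end{lemma}

\begin{proof}
Put $q = \min(k,m)$, and let $L:\R^{k} \to \R^{m}$ be linear. For a subspace $V \subseteq \R^{k}$ of dimension $d \geq 2$, let $J(V)$ be the average of the Jacobian of $L|_{\Pi}$ over the $2$-planes $\Pi \subseteq V$. If $\xi,\eta$ are independent standard Gaussian vectors in $V$, then $|\xi \wedge \eta|$ is independent of the plane they span. It is the product of independent $\chi$-variables with $d$ and $d-1$ degrees of freedom, so its mean is $2\Gamma(\frac{d+1}{2})/\Gamma(\frac{d-1}{2}) = d-1$. Hence $\mathbb{E}|L\xi \wedge L\eta| = (d-1)J(V)$.

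Choose $V$ of dimension $q$ containing $(\ker L)^{\perp}$. The orthogonal projection to $V$ takes standard Gaussians to standard Gaussians, so $(k-1)J(\R^{k}) = (q-1)J(V)$. The Jacobian of $L|_{\Pi}$ is at most $\frac{1}{2}|L|_{\Pi}|^{2}$, whose average over $\Pi \subseteq V$ is $|L|^{2}/q$. Therefore
\[
\tfrac{1}{2}|L|^{2} \geq \frac{k}{2}\cdot\frac{t_{k}}{t_{q}}\, J(\R^{k}).
\]
Apply this to $L = dG$ and integrate over $W$. The double fibration contributes the factor $Vol(\R P^{k})/Vol(\R P^{2}) = \sigma(k)/4\pi$, and $t_{k}/t_{q} = \max(1,t_{k}/t_{m})$.
\end{proof}

The next lemma is well known, and rests on the mollification argument of Schoen and Uhlenbeck \cite{SU}.

\begin{lemma}
\label{homotopy}
Let $M$ be a closed Riemannian manifold, isometrically embedded in $\R^{N}$, and let $\Sigma$ be $S^{2}$ or $\R P^{2}$.
\begin{enumerate}
\item[(a)] Lipschitz maps $\Sigma \to M$ of sufficiently small area are null-homotopic.
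\item[(b)] If $f_{j},f:\Sigma \to M$ are Lipschitz, $f_{j} \to f$ in $L^{2}$, and $|df_{j}|^{2}$ converges in $L^{1}$, then $f_{j}$ is homotopic to $f$ for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $f$ to $S^{2}$ if necessary, and let $f^{r}(x)$ be its average over the ball $B_{r}(x)$, for $0 < r \leq \pi$. Averaging preserves antipodal invariance. The Poincar\'e inequality gives $\mathrm{dist}(f^{r}(x),M)^{2} \lesssim \int_{B_{r}(x)}|df|^{2}$. So if these integrals are small enough for one $r$ and all $x$, the averages at all smaller radii lie in a tubular neighborhood of $M$, and $f$ is homotopic to the projection of $f^{r}$ to $M$.

Taking $r = \pi$ shows that maps of small energy are null-homotopic. A smooth map of $\Sigma$ can be reparametrized within its homotopy class so that its energy is arbitrarily close to its area \cite[Lemma 2.5]{H2}, and (a) follows. In (b) the functions $|df_{j}|^{2}$ are equi-integrable, so a single $r$ serves for $f$ and all the $f_{j}$, and $f_{j}^{r} \to f^{r}$ uniformly.
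\end{proof}

The last lemma says that a map of nearly minimal energy is nearly stationary. It matters that the error involves only one derivative of the vector field.

\begin{lemma}
\label{variation}
For each $k \geq 1$ there is $\varepsilon_{k} > 0$ with the following property. Let $f:(\R P^{k},g_{0}) \to (M,g)$ be smooth, and let $\delta(f)$ be the amount by which $E_{2}(f)$ exceeds the infimum in its homotopy class. Then for each smooth vector field $X$ with $[X] \leq \varepsilon_{k}$,
\[
\left| \int g(\tr\alpha_{f}, df(X)) \right| \lesssim \delta(f) + \int |df|^{2}[X]^{2}.
\]
\end{lemma}

\begin{proof}
Lift $X$ to $S^{k}$ and put $\phi(x) = (x+X(x))/|x+X(x)|$. This map is odd, and
\[
|d\phi(v)|^{2} = \frac{|v+\nabla_{v}X|^{2} + \langle X,v\rangle^{2}}{1+|X|^{2}} - \frac{\langle \nabla_{v}X,X\rangle^{2}}{(1+|X|^{2})^{2}} = |v|^{2} + 2\langle \nabla_{v}X,v\rangle + O([X]^{2}|v|^{2}).
\]
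For small $\varepsilon_{k}$ it induces a local diffeomorphism of $\R P^{k}$ homotopic to the identity, and hence a diffeomorphism. The energy of $f \circ \phi^{-1}$ is the energy of $f$ with respect to the metric $\phi^{*}g_{0}$. Expanding the integrand pointwise gives
\[
-\delta(f) \leq E_{2}(f \circ \phi^{-1}) - E_{2}(f) = \int \langle S,\nabla X\rangle + O\left(\int |df|^{2}[X]^{2}\right),
\]
where $S = \frac{1}{2}|df|^{2}g_{0} - f^{*}g$ is the stress-energy tensor of Baird and Eells \cite{BE}. Its divergence is $-g(\tr\alpha_{f},df(\cdot))$. Integrate by parts, and apply the result to both $X$ and $-X$.
\end{proof}

\section{A Lower Bound for the Energy with Remainder}
\label{lower}

The proof of Theorem \ref{remainder} has two parts. First, a map whose energy is close to $C_{n}A_{n-1}$ is nearly stationary on $\R P^{n}$ and on most hyperplanes. This controls the full covariant derivative of $F^{*}g$ in a weak sense. Second, because $F^{*}g$ is nonnegative, the weak control implies a strong estimate.

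\begin{lemma}
\label{gradient}
For each $n \geq 2$ there is $\varepsilon > 0$ with the following property. Let $F \in \Psi$ be smooth, $T = F^{*}g$ and $\delta = E_{2}(F) - C_{n}A_{n-1}$. Then each smooth $3$-tensor field $B$ on $\R P^{n}$ with $[B] \leq \varepsilon$ satisfies
\[
\left| \int \langle \nabla T,B\rangle \right| \lesssim \delta + \int |dF|^{2}[B]^{2}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a $3$-tensor on $\R^{n}$, symmetric in its first two arguments. Put $\tau^{\Gamma} = \sum_{i}\Gamma(e_{i},e_{i},\cdot)$, and for a unit vector $\nu$ let $\tau^{\Gamma}_{\nu}$ be the restriction of $\tau^{\Gamma} - \Gamma(\nu,\nu,\cdot)$ to $\nu^{\perp}$. We claim that the $O(n)$-invariant quadratic form
\begin{equation}
\label{form}
|\tau^{\Gamma}|^{2} + \int_{S^{n-1}}|\tau_{\nu}^{\Gamma}|^{2}d\nu
\end{equation}
is positive definite. If it vanishes, then $\Gamma(\nu,\nu,z) = 0$ whenever $z \perp \nu$. Computing $\tau^{\Gamma}(\nu) = 0$ in an orthonormal basis containing $\nu$ then gives $\Gamma(\nu,\nu,\nu) = 0$. So $\Gamma(\nu,\nu,\cdot) = 0$ for all $\nu$, and $\Gamma = 0$.

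Now take $\Gamma(v,w,z) = g(\alpha_{F}(v,w),dF(z))$. Since $(\nabla_{v}T)(w,z) = \Gamma(v,w,z) + \Gamma(v,z,w)$, the pairing $\langle \nabla T,B\rangle$ is a linear functional of $\Gamma$. Representing it in the inner product (\ref{form}), we obtain
\begin{equation}
\label{splitting}
\langle \nabla T,B\rangle = \langle \tau^{\Gamma},\tau^{\widehat{B}}\rangle + \int_{S^{n-1}}\langle \tau^{\Gamma}_{\nu},\tau^{\widehat{B}}_{\nu}\rangle \, d\nu,
\end{equation}
where $B \mapsto \widehat{B}$ is linear and $O(n)$-equivariant, and therefore a parallel bundle map.

Let $X$ be the vector field dual to $\tau^{\widehat{B}}$. On a hyperplane $\Q \in Gr(n-1)$ with local unit normal $\nu$, let $X_{\Q}$ be the tangent field dual to $\tau_{\nu}^{\widehat{B}}$. It does not depend on the sign of $\nu$, so it is defined on all of $\Q$. Since $\nu$ is parallel along $\Q$, we have $[X_{\Q}] \lesssim [B]$, and likewise $[X] \lesssim [B]$. Since $\Q$ is totally geodesic,
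\[
\langle \tau^{\Gamma},\tau^{\widehat{B}}\rangle = g(\tr\alpha_{F},dF(X)), \qquad \langle \tau_{\nu}^{\Gamma},\tau_{\nu}^{\widehat{B}}\rangle = g(\tr\alpha_{F|_{\Q}},dF(X_{\Q})).
\]
Integrate (\ref{splitting}), using the double fibration for the second term, and apply Lemma \ref{variation} to $F$ and to each $F|_{\Q}$. The result follows, because $\delta(F) \leq \delta$ by (\ref{chains}), and $\int \delta(F|_{\Q})\, d\Q = \frac{C_{n-1}}{C_{n}}\delta$ by (\ref{averaging}).
\end{proof}

The second part is in the spirit of Allard's strong constancy lemma \cite{Al}; see \cite{BW} for a quantitative result of a related kind. To obtain the optimal order, we use Burkholder's method \cite{Bu} along the heat flow, as Volberg and Nazarov do in \cite{VN}. Let $\mu$ be the invariant probability measure on $S^{n}$ or $\R P^{n}$.

\begin{proposition}
\label{test}
Let $T$ be a smooth, nonnegative, symmetric $2$-tensor field on $S^{n}$, $n \geq 2$, with $\int \tr T \, d\mu = n$. Put $D = \int |\sqrt{T}-I|^{2}d\mu$. Then there is a smooth $3$-tensor field $B$ with
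\[
[B] \leq 1, \qquad \int [B]^{2}d\mu \leq D, \qquad D \lesssim \int \langle \nabla T,B\rangle \, d\mu.
\]
\end{proposition}

\begin{proof}
All integrals and norms in this proof refer to $\mu$. We may assume $D>0$. Note that $D \leq \int (\tr T + n) = 2n$. Define
\[
\|W\|_{*} = \max\left(\|W\|_{L^{\infty}}, D^{-1/2}\|W\|_{L^{2}}\right), \qquad N(B) = \|[B]\|_{*},
\]
and let $s$ be the supremum of $\int \langle \nabla T,B\rangle$ over smooth $B$ with $N(B) \leq 1$. We must show that $D \lesssim s$. \smallskip

\emph{Step 1: an estimate for $T$ itself.} Every smooth $2$-tensor field $H$ satisfies
\begin{equation}
\label{order_zero}
\left| \int \langle T-g_{0},H\rangle \right| \lesssim s\, N(H).
\end{equation}
To see this, we may assume $H$ is symmetric. We may also assume it is $L^{2}$-orthogonal to $g_{0}$, because $T-g_{0}$ is. The only parallel symmetric $2$-tensors on $S^{n}$ are the multiples of $g_{0}$, so we can solve $\nabla^{*}\nabla H' = H$ with $H'$ orthogonal to $g_{0}$. The Schauder and $L^{2}$ estimates give $\|H'\|_{C^{2}} \lesssim \|H\|_{C^{1}}$ and $\|H'\|_{W^{2,2}} \lesssim \|H\|_{L^{2}}$. Hence $N(\nabla H') \lesssim N(H)$, and (\ref{order_zero}) follows from $\int \langle T-g_{0},H\rangle = \int \langle \nabla T,\nabla H'\rangle$. \smallskip

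\emph{Step 2: duality.} Let $U(x)$ be the symmetric matrix of size $n+1$ which acts as $T$ on $T_{x}S^{n}$ and fixes the vector $x$. It is nonnegative, and $|\sqrt{U}-I| = |\sqrt{T}-I|$. Its entries satisfy $U_{ij} - \delta_{ij} = (T-g_{0})(V_{i},V_{j})$, where $V_{i}$ is the tangential part of the $i$-th coordinate vector. By (\ref{order_zero}) and $D \leq 2n$, its mean $\overline{U}$ satisfies
\begin{equation}
\label{mean}
|\overline{U}-I| \lesssim sD^{-1/2}.
\end{equation}

Let $Z_{a}$ run over the Killing fields $x_{i}\partial_{j} - x_{j}\partial_{i}$, $i<j$. They are divergence-free and commute with the Laplacian, and $\sum_{a}(Z_{a}\varphi)^{2} = |\nabla\varphi|^{2}$ for every function $\varphi$. We have
\[
\varphi \, Z_{a}U_{ij} = \langle \nabla T, \varphi \, Z_{a} \otimes V_{i} \otimes V_{j}\rangle + \langle T-g_{0}, \varphi \, \nabla_{Z_{a}}(V_{i} \otimes V_{j})\rangle,
\]
so $|\int \varphi \, Z_{a}U_{ij}| \lesssim sN(\varphi)$. The integral is unchanged if we subtract from $\varphi$ its mean. The Poincar\'e inequalities in $L^{2}$ and $L^{\infty}$ therefore give
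\[
\left| \int \varphi \, Z_{a}U_{ij} \right| \lesssim s \, \|(Z_{b}\varphi)_{b}\|_{*}.
\]

Embed the space of tuples $(Z_{b}\varphi)_{b}$ diagonally in $C^{0} \oplus L^{2}$, with the norm $\max(\|\cdot\|_{L^{\infty}},D^{-1/2}\|\cdot\|_{L^{2}})$. By the Hahn--Banach and Riesz theorems,
\begin{equation}
\label{subordination}
Z_{a}U_{ij} = \sum_{b}Z_{b}Y_{aijb}
\end{equation}
in the sense of distributions. Here the vector-valued distribution $Y = (Y_{aijb})$ is a sum $Y'+Y''$, where $Y'$ is a measure of total variation $\lesssim s$ and $\|Y''\|_{L^{2}} \lesssim sD^{-1/2}$. \smallskip

\emph{Step 3: the heat flow.} For $t>0$, let $U_{t}$ and $Y_{t}$ be obtained by applying the heat semigroup to each component. They are smooth, and $U_{t}$ is nonnegative. They also satisfy (\ref{subordination}), so
\begin{equation}
\label{pointwise}
|\nabla U_{t}| \lesssim |\nabla Y_{t}| \quad \text{pointwise}.
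\end{equation}
The convex function $\Phi(y) = \sqrt{1+|y|^{2}} - 1$ satisfies $\Phi(y'+y'') \leq |y'| + \frac{1}{2}|y''|^{2}$. Since the heat semigroup contracts total variation and the $L^{2}$ norm,
\begin{equation}
\label{phi_bound}
\int \Phi(Y_{t}) \lesssim s + \frac{s^{2}}{D}.
\end{equation}

The function $q(U) = \tr(I+U)^{-1}$ is positive on the cone of nonnegative matrices, and it is bounded there together with its first two derivatives. Fix a smooth function $0 \leq \chi \leq 1$ with $\chi(y) = 1$ for $|y| \leq 1$ and $\chi(y) = 0$ for $|y| \geq 2$. Put
\[
\mathcal{W}(U,y) = \chi(y)q(U) - K\Phi(y).
\]
The Hessian of $\chi q$ is bounded, and vanishes for $|y| > 2$. The Hessian of $\Phi$ is nonnegative, and is at least $5^{-3/2}I$ for $|y| \leq 2$. By (\ref{pointwise}), we can therefore choose $K$, depending only on $n$, so that
\[
\frac{d}{dt}\int \mathcal{W}(U_{t},Y_{t}) = -\int \sum_{a}\mathrm{Hess}\,\mathcal{W}\big((Z_{a}U_{t},Z_{a}Y_{t}),(Z_{a}U_{t},Z_{a}Y_{t})\big) \geq 0.
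\]
As $t \to \infty$, the functions $U_{t}$ and $Y_{t}$ converge uniformly to their means. Since $\mathcal{W}(U,y) \leq q(U)$, it follows that $\int \mathcal{W}(U_{t},Y_{t}) \leq q(\overline{U})$ for all $t>0$. On the other hand, $q(U) - \mathcal{W}(U,y) = (1-\chi(y))q(U) + K\Phi(y) \lesssim \Phi(y)$. Using (\ref{phi_bound}) and letting $t \to 0$, we obtain
\begin{equation}
\label{jensen_gap}
\int q(U) - q(\overline{U}) \lesssim s + \frac{s^{2}}{D}.
\end{equation}

\emph{Step 4: conclusion.} For $x \geq 0$,
\[
(\sqrt{x}-1)^{2} \leq \frac{(x-1)^{2}}{x+1} = x - 3 + \frac{4}{x+1} \leq (x-1)^{2}.
\]
So the function $w(U) = \tr U - 3(n+1) + 4q(U)$ lies between $|\sqrt{U}-I|^{2}$ and $|U-I|^{2}$. By (\ref{mean}) and (\ref{jensen_gap}),
\[
D \leq \int w(U) = w(\overline{U}) + 4\left(\int q(U) - q(\overline{U})\right) \lesssim s + \frac{s^{2}}{D}.
\]
Thus $1 \lesssim s/D + (s/D)^{2}$, which implies $D \lesssim s$.
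\end{proof}

\begin{proof}[Proof of Theorem \ref{remainder}]
By approximation we may assume that $F$ is smooth, and we may assume it is nonconstant. Both sides of (\ref{remainder_eqn}) scale linearly with $g$. We can therefore arrange that $T = F^{*}g$ has $\int \tr T \, d\mu = n$, or equivalently that $E_{2}(F) = 2\pi C_{n}$. Then $\lambda_{k} \leq 1$, and with $\delta$ as in Lemma \ref{gradient},
\begin{equation}
\label{deficit}
\delta \leq E_{2}(F) - C_{n}A_{k} = 2\pi C_{n}(1-\lambda_{k}^{2}).
\end{equation}

Lift $T$ to $S^{n}$, and let $D$ and $B$ be as in Proposition \ref{test}. Averaging $B$ with its antipodal pullback preserves its three properties, so we may regard it as a tensor field on $\R P^{n}$. Since $|dF|^{2} = |\sqrt{T}|^{2} \leq 2n + 2|\sqrt{T}-I|^{2}$ and $[B] \leq 1$,
\[
\int |dF|^{2}[B]^{2}d\mu \leq 2n\int [B]^{2}d\mu + 2D \leq (2n+2)D.
\]
Lemma \ref{gradient}, applied to $tB$ with $0 < t \leq \varepsilon$, now gives $tD \lesssim \delta + t^{2}D$. Choosing $t$ small in terms of $n$, we find $D \lesssim \delta$. Finally,
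\[
\int |\sqrt{T}-\lambda_{k}I|^{2}d\mu \leq 2D + 2n(1-\lambda_{k})^{2} \leq 2D + 2n(1-\lambda_{k}^{2}),
\]
and (\ref{deficit}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
A map $F_{\infty}$ as in the statement has energy $C_{n}A_{k}$. If one exists, Theorem \ref{white} gives $A_{n} \leq A_{k}$, and equality holds by (\ref{chains}).

Conversely, suppose $F_{j} \in \Psi$ and $E_{2}(F_{j}) \to C_{n}A_{k}$. By Theorem \ref{remainder}, $\sqrt{F_{j}^{*}g} \to \lambda_{k}I$ in $L^{2}$, so $F_{j}^{*}g \to \lambda_{k}^{2}g_{0}$ in $L^{1}$. Embed $M$ isometrically in $\R^{N}$, and pass to a subsequence converging to a map $F_{\infty}$ weakly in $W^{1,2}$ and strongly in $L^{2}$. The integrals $\int \varphi |dF(V)|^{2}$, for functions $\varphi \geq 0$ and vector fields $V$, are weakly lower semicontinuous. Hence $F_{\infty}^{*}g \leq \lambda_{k}^{2}g_{0}$ almost everywhere, and $F_{\infty}$ is Lipschitz.

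By the double fibration, there are a further subsequence and a plane $\Q \in Gr(2)$ such that $F_{j}|_{\Q} \to F_{\infty}|_{\Q}$ in $L^{2}$ and $|d(F_{j}|_{\Q})|^{2} \to 2\lambda_{k}^{2}$ in $L^{1}$. Lemma \ref{homotopy}(b) shows that $F_{\infty} \in \widehat{\Psi}$, so $E_{2}(F_{\infty}) \geq C_{n}A_{k}$ by Theorem \ref{white}. This forces $F_{\infty}^{*}g = \lambda_{k}^{2}g_{0}$. The energies converge, so the convergence in $W^{1,2}$ is strong.

The continuous map $F_{\infty}$ minimizes energy in its homotopy class, so it is smooth and harmonic (see \cite[Ch.~10]{Aub}). Its restriction to a hyperplane $\Q$ has energy $C_{n-1}A_{k} \leq C_{n-1}A_{n-1}$. This restriction is therefore also minimizing, by Theorem \ref{white} if $n \geq 3$ and because $F_{\infty} \in \Psi$ if $n=2$. For a unit normal $\nu$ to $\Q$, it follows that
\[
\alpha_{F_{\infty}}(\nu,\nu) = \tr\alpha_{F_{\infty}} - \tr\alpha_{F_{\infty}|_{\Q}} = 0.
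\]
Every unit vector is normal to a hyperplane, so $F_{\infty}$ is totally geodesic.
\end{proof}

Compactness of $M$ is needed here. For the metric $(1+e^{s})g_{0} + ds^{2}$ on $\R P^{n} \times \R$ and the class of a slice, all the $A_{k}$ equal $2\pi$, but no map in $\widehat{\Psi}$ has energy $2\pi C_{n}$.

\section{The Range of the Infimum of the Energy}
\label{realization}

To prove Theorems \ref{range} and \ref{sequences}, we embed round projective spaces of several dimensions in $M$ and make the metric large away from them. Metrics concentrated along a subcomplex are a familiar device in systolic geometry; see for example Babenko \cite{Ba}. Here we need exact values rather than limiting ones, and Lemma \ref{essential} is designed to give them. \\

Let $M$ be closed, and let $\mathcal{I} \subseteq \{1,\dots,n\}$ contain an element greater than $1$. For $m \in \mathcal{I}$, let $P_{m} \subseteq M$ be pairwise disjoint embedded copies of $\R P^{m}$, each carrying the metric $g_{0}$, and let $P$ be their union. Fix an auxiliary metric $h$ on $M$, and let $\rho$ be the $h$-distance to $P$. After scaling $h$, we may assume that the normal exponential map of $P$ is a diffeomorphism onto $\{\rho < 4\}$ from the normal vectors of length less than $4$. For $r \leq 4$, let $U_{m}(r)$ be the component of $\{\rho < r\}$ containing $P_{m}$, and let $p_{m}:U_{m}(4) \to P_{m}$ be the nearest-point projection. Put $O = \{\rho \geq 1\}$. For a smooth map $f:\R P^{2} \to M$, define
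\[
a_{m}(f) = \Area_{g_{0}}\big(p_{m} \circ f|_{f^{-1}(U_{m}(2))}\big), \qquad a(f) = \Area_{h}\big(f|_{f^{-1}(O)}\big).
\]

\begin{lemma}
\label{essential}
There is a constant $K$, depending on $h$ and the $P_{m}$, such that every smooth map $f:\R P^{2} \to M$ which is not null-homotopic satisfies
\begin{equation}
\label{essential_eqn}
\frac{1}{2\pi}\sum_{m \in \mathcal{I},\, m \geq 2}a_{m}(f) + Ka(f) \geq 1.
\end{equation}
\end{lemma}

\begin{proof}
First observe that, for $m \geq 2$, a Lipschitz map from $S^{2}$ or $\R P^{2}$ to $(\R P^{m},g_{0})$ of area less than $2\pi$ is null-homotopic. Indeed, by Crofton's formula its image misses some totally geodesic $\R P^{m-2}$. The complement of that subspace deformation retracts to a circle, and every map from $S^{2}$ or $\R P^{2}$ to a circle is null-homotopic.

Now suppose (\ref{essential_eqn}) fails, so that $a = a(f) < 1/K$. We will show that $f$ is null-homotopic if $K$ is large. By the coarea formula and Sard's theorem, $\rho \circ f$ has a regular value $r \in (1,2)$ such that the restriction of $f$ to $(\rho \circ f)^{-1}(r)$ has $h$-length at most $a$. This level set is a finite, possibly empty, union of disjoint two-sided circles. If $K$ is large, the image of each circle can be coned off by a Lipschitz disc in $\{\rho < 3\}$. The total $h$-area of these discs, and the total $g_{0}$-area of their projections to $P$, are at most $K_{0}a^{2}$, where $K_{0}$ does not depend on $f$ or $K$.

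Cut $\R P^{2}$ along the circles, and cap each piece with the corresponding discs. Every two-sided circle in $\R P^{2}$ separates. The capped pieces are thus spheres and one projective plane, joined along the discs in the pattern of a tree. We check that the map on each of them is null-homotopic.

A piece on which $\rho \circ f \geq r$ has $h$-area at most $a + K_{0}a^{2}$ after capping, so Lemma \ref{homotopy}(a) applies when $K$ is large. A piece on which $\rho \circ f \leq r$ maps, after capping, into a single $U_{m}(3)$, and is homotopic to its projection to $P_{m}$. If $m=1$, this projection is a map to a circle. If $m \geq 2$ and $K$ is large, its area is at most
\[
a_{m}(f) + K_{0}a^{2} \leq a_{m}(f) + 2\pi Ka < 2\pi.
\]
In both cases it is null-homotopic.

The complex obtained by attaching the discs to $\R P^{2}$ is homotopy equivalent to the wedge of the capped pieces. The extension of $f$ to this complex is therefore null-homotopic, and so is $f$.
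\end{proof}

\begin{proposition}
\label{metric}
Given numbers $b_{m} > 0$ for $m \in \mathcal{I}$, there is a metric $g$ on $M$ which induces $\frac{b_{m}}{2\pi}g_{0}$ on each $P_{m}$ and has the following properties.
\begin{enumerate}
\item[(a)] If $k \geq 2$ and the restriction of $F:\R P^{k} \to M$ to $\R P^{2}$ is not null-homotopic, then
\[
E_{2}(F) \geq C_{k}\min_{m \in \mathcal{I},\, m \geq 2} b_{m}\max\left(1,\frac{t_{k}}{t_{m}}\right).
\]
\item[(b)] The length $L$ of every noncontractible loop satisfies $\frac{2}{\pi}L^{2} \geq \min_{m \in \mathcal{I}}b_{m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose smooth functions $\zeta_{m} \geq 0$, supported in $U_{m}(3)$ and equal to $1$ on $U_{m}(2)$. Choose a smooth function $\theta \geq 0$ which vanishes exactly on $P$ and is at least $1$ on $O$. Let $h^{\perp}$ be a smooth nonnegative quadratic form on $M$ which, at points of $P$, is the squared $h$-norm of the normal component. For $\Lambda > 0$, put
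\[
g = \sum_{m \in \mathcal{I}}\frac{b_{m}}{2\pi}\zeta_{m}\, p_{m}^{*}g_{0} + h^{\perp} + \Lambda\theta h.
\]
This form is positive definite, and it induces the required metrics on the $P_{m}$.

For (a), we may assume $F$ is smooth. Let $\beta$ be the minimum in the statement. Since $t_{k}/t_{m} < 2$, we can choose $\Lambda$ independently of $k$ so that $\Lambda \geq K\beta$. The definition of $g$ gives
\[
E_{2}(F) \geq \sum_{m \in \mathcal{I},\, m \geq 2}\frac{b_{m}}{2\pi}\cdot\frac{1}{2}\int_{F^{-1}(U_{m}(2))}|d(p_{m} \circ F)|_{g_{0}}^{2} + \Lambda\cdot\frac{1}{2}\int_{F^{-1}(O)}|dF|_{h}^{2}.
\]
Apply Lemma \ref{rank} to each integral, noting that $p_{m} \circ F$ takes values in an $m$-manifold. This gives
\[
\frac{E_{2}(F)}{C_{k}} \geq \beta\int_{Gr(2)}\Bigg(\frac{1}{2\pi}\sum_{m \in \mathcal{I},\, m \geq 2}a_{m}(F|_{\Q}) + Ka(F|_{\Q})\Bigg)d\Q.
\]
The integrand is at least $1$ by Lemma \ref{essential}.

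For (b), a noncontractible loop in $U_{m}(2)$ projects to a noncontractible loop in $P_{m}$, so $L \geq \pi\sqrt{b_{m}/2\pi}$. Any other noncontractible loop either lies in $O$ or crosses the region $\{1 \leq \rho \leq 2\}$. Its part in $O$ then has $h$-length at least the smaller of $1$ and the systole of $h$. So (b) holds once $\Lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Lemma \ref{homotopy}(a) shows that $A^{\star} > 0$ for every metric on $M$. The ratio in the theorem is $A_{n}/A_{2}$.

For (a), apply Proposition \ref{metric} with $\mathcal{I} = \{2\}$ and $b_{2} = 1$, taking for $P_{2}$ an embedding in $\psi$. This embedding shows that $A_{2} \leq 1$, while the proposition gives $A_{n} \geq t_{n}/t_{2} = 2(\frac{n-1}{n})$. So the upper bound in (\ref{two_sided}) is an equality.

For (b), apply the proposition with $\mathcal{I} = \{n\}$ and $b_{n} = 1$, taking for $P_{n}$ an embedding in $\Psi$. Now $A_{n} \leq 1 \leq A_{2}$, so the ratio is $1$. Part (a) also applies, and gives a second metric with ratio $2(\frac{n-1}{n})$. If $e^{-\epsilon}g \leq g' \leq e^{\epsilon}g$, then replacing $g$ by $g'$ changes each $A_{k}$ by a factor between $e^{-\epsilon}$ and $e^{\epsilon}$. The ratio is therefore continuous along the segment joining the two metrics, and takes every intermediate value. It takes no other values, by (\ref{two_sided}).
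\end{proof}

\begin{proof}[Proof of Theorem \ref{sequences}]
The conditions are necessary by Theorem \ref{known}, Lemma \ref{homotopy}(a), and the positivity of the systole of a closed manifold.

Suppose they hold, and let $\mathcal{I}$ be the set of $m$ with $b_{m} > 0$. Since $\dim M \geq 2n+1$, general position provides disjoint embeddings $P_{m}$ in the classes $\Psi_{m}$, for $m \in \mathcal{I}$. Let $g$ be the metric of Proposition \ref{metric}. The embedding $P_{m}$ has energy $C_{m}b_{m}$, so $A_{m} \leq b_{m}$.

For the reverse inequality, let $k \geq 2$. The first chain in (\ref{chains}) gives $b_{m} \geq b_{k}$ for $m \geq k$. The second says that $b_{m}/t_{m}$ is nonincreasing, so $b_{m}t_{k}/t_{m} \geq b_{k}$ for $2 \leq m \leq k$. Proposition \ref{metric}(a) thus gives $A_{k} \geq b_{k}$. If $\Psi_{1}$ is essential, Proposition \ref{metric}(b) gives $A_{1} \geq b_{1}$. Otherwise $A_{1} = 0 = b_{1}$.
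\end{proof}

Some hypothesis on the dimension is needed in Theorem \ref{sequences}. For the identity class of $M = \R P^{n}$, Theorem \ref{rigidity} shows that $A_{n-1} = A_{n}$ forces constant curvature, and then all the $A_{k}$ coincide. We have not determined which sequences occur for a given target of small dimension, nor the best constant $c_{n}$ in Theorem \ref{remainder}.

\begin{thebibliography}{ABCDE}

\bibitem[Al86]{Al} William K. Allard: {\em An Integrality Theorem and a Regularity Theorem for Surfaces whose First Variation with Respect to a Parametric Elliptic Integrand is Controlled}, Proceedings of Symposia in Pure Mathematics 44 (1986), 1-28.

\bibitem[Aub98]{Aub} Thierry Aubin: {\em Some Nonlinear Problems in Riemannian Geometry}, Springer, 1998.

\bibitem[Ba93]{Ba} Ivan K. Babenko: {\em Asymptotic Invariants of Smooth Manifolds}, Russian Academy of Sciences Izvestiya Mathematics 41 (1993), 1-38.

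\bibitem[BE81]{BE} Paul Baird and James Eells: {\em A Conservation Law for Harmonic Maps}, Lecture Notes in Mathematics 894, Springer (1981), 1-25.

\bibitem[BW25]{BW} David Bate and Julian Weigt: {\em Alberti Representations and Rectifiability of Metric Spaces}, arXiv:2501.02948 (2025).

\bibitem[Bu84]{Bu} Donald L. Burkholder: {\em Boundary Value Problems and Sharp Inequalities for Martingale Transforms}, Annals of Probability 12 (1984), 647-702.

\bibitem[CG89]{CG} Jean-Michel Coron and Robert Gulliver: {\em Minimizing $p$-Harmonic Maps into Spheres}, Journal f\"ur die reine und angewandte Mathematik 401 (1989), 82-100.

\bibitem[Cr87]{Cr} Christopher B. Croke: {\em Lower Bounds on the Energy of Maps}, Duke Mathematical Journal 55.4 (1987), 901-908.

\bibitem[ES64]{ES} James Eells and Joseph H. Sampson: {\em Harmonic Mappings of Riemannian Manifolds}, American Journal of Mathematics 86.1 (1964), 109-160.

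\bibitem[FJM02]{FJM} Gero Friesecke, Richard D. James and Stefan M\"uller: {\em A Theorem on Geometric Rigidity and the Derivation of Nonlinear Plate Theory from Three-Dimensional Elasticity}, Communications on Pure and Applied Mathematics 55 (2002), 1461-1506.

\bibitem[H23]{H1} Joseph A. Hoisington: {\em Energy-minimizing Mappings of Complex Projective Spaces}, arXiv:2311.08285 (2023).

\bibitem[H24]{H2} Joseph A. Hoisington: {\em Energy-minimizing Mappings of Real Projective Spaces}, arXiv:2401.10201 (2024).

\bibitem[KN20]{KN} Mikhail Katz and Tahl Nowik: {\em A Systolic Inequality with Remainder in the Real Projective Plane}, Open Mathematics 18.1 (2020), 902-906.

\bibitem[Pu52]{Pu} Pao Ming Pu: {\em Some Inequalities in Certain Nonorientable Riemannian Manifolds}, Pacific Journal of Mathematics 2.1 (1952), 55-71.

\bibitem[SU83]{SU} Richard Schoen and Karen Uhlenbeck: {\em Boundary Regularity and the Dirichlet Problem for Harmonic Maps}, Journal of Differential Geometry 18 (1983), 253-268.

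\bibitem[VN04]{VN} Alexander Volberg and Fedor Nazarov: {\em Heating of the Ahlfors--Beurling Operator, and Estimates of its Norm}, St. Petersburg Mathematical Journal 15 (2004), 563-573.

\bibitem[Wh86]{Wh} Brian White: {\em Infima of Energy Functionals in Homotopy Classes of Mappings}, Journal of Differential Geometry 23.2 (1986), 127-142.

\end{thebibliography}
\end{document}
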